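\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{definition}[thm]{\bf Definition}
\numberwithin{equation}{section}

\title{Global existence for any number of species\\ with different mobilities and no self-diffusion}
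\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ populations driven by a common pressure $\rho^\gamma$, where $\rho$ is the total density, each with its own mobility. On the one-dimensional torus, we construct global weak solutions for every $N$, all positive mobilities, every $\gamma>0$ and all bounded nonnegative initial data. For two species in arbitrary dimension, we obtain global weak solutions for an open set of bounded data, in which the total density may be any bounded function with a positive lower bound, and local solutions for all positive continuous data. The solutions are in general not unique. The proof combines a sorting procedure in the mass variable with convex integration.
\end{abstract}

\section{Introduction}

This paper is about the system
\begin{equation}\label{eq:system}
\p_t u_i-\nu_i\Div\left(u_i\nabla\rho^\gamma\right)=0,\qquad \rho=u_1+\dots+u_N,\qquad i=1,\dots,N,
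\end{equation}
on the torus $\T^d=\R^d/\Z^d$. The densities $u_i$ are nonnegative, and the mobilities $\nu_i$ and the exponent $\gamma$ are positive constants. Such models describe populations that move away from crowded regions \cite{BT,GP}, and tissues made of several types of cells \cite{LLP}.

The natural estimates bound $\nabla\rho^\gamma$ in $L^2$ and give no regularity for the individual species. Each flux $u_i\nabla\rho^\gamma$ is therefore a product of two factors for which only weak compactness is known. When the mobilities differ, $\rho$ does not solve a closed equation, and existence of weak solutions becomes a delicate question.

\subsection{Previous results}

For equal mobilities, weak solutions exist in any dimension, see for instance \cite{GPS}. For different mobilities, Bertsch, Gurtin, Hilhorst and Peletier \cite{BGHP} constructed segregated solutions in one dimension. Druet, Hopf and J\"ungel \cite{DHJ} obtained local classical solutions for regular data. Hopf and J\"ungel \cite{HJ} obtained global measure-valued solutions and a weak--strong uniqueness principle.

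The closest work is that of Elbar \cite{E}, who treats all bounded data in the case
$$
d=1,\qquad N=2,\qquad \gamma=1.
$$
He proves by compensated compactness that approximations which respect an infinite family of balance laws converge to weak solutions. He leaves open the cases of more than two species and of higher dimension, and notes that uniqueness is unknown. We are not aware of later progress on these two cases.

A parallel theory concerns two species with equal mobilities and different drifts, again in one dimension. There, existence for general data is due to Skrzeczkowski \cite{S}, and non-uniqueness to Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} and to Elbar and Parker \cite{EP}.

\subsection{A relaxed system}

Let
$$
P(\rho)=\frac{\gamma}{\gamma+1}\rho^{\gamma+1},\qquad\text{so that}\qquad \nabla P(\rho)=\rho\nabla\rho^\gamma .
$$
We regard the fluxes as additional unknowns and split \eqref{eq:system} into the relaxed system
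\begin{equation}\label{eq:relaxed}
\p_t u_i=\nu_i\Div J_i,\qquad \sum_{i=1}^N J_i=\nabla P(\rho),
\end{equation}
and the pointwise constraint
\begin{equation}\label{eq:constraint}
J_i=u_i\nabla\rho^\gamma .
\end{equation}
We do not try to prove that a limit of approximations satisfies \eqref{eq:constraint}. Instead, we construct a solution of \eqref{eq:relaxed} which violates \eqref{eq:constraint} only in an open set where it is regular and where, locally, only two species are present. We then correct it in that set.

In one dimension, the construction uses the cumulative mass $M$, with $\p_xM=\rho$, a classical variable for this model \cite{BGHP}. We prescribe the cumulative mass of each species as a function of $(x,M)$. This turns \eqref{eq:relaxed} into one parabolic equation for $M$. The prescribed functions encode a merge sort, run on all dyadic scales, in which the species overtake each other two at a time.

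\subsection{Convex integration}

The correction follows the Baire category form of convex integration \cite{K,DLS}. This method was applied to incompressible porous media flow by C\'ordoba, Faraco and Gancedo \cite{CFG} and Sz\'ekelyhidi \cite{Sz}, and to two fluids with different viscosities by Mengual \cite{M}. The set of relaxed states that we use is the classical one for mixtures of two conductors \cite{MT}, and it is the counterpart of the hull computed in \cite{M}.

One feature of \eqref{eq:relaxed} has no analogue in the incompressible case: the relaxed system is itself nonlinear. When $\rho$ has the form $f(t)b(x)$, it admits no compactly supported perturbation of $\rho$ at all (Remark~\ref{rem:rigid}). We show that this is the only obstruction, and we design the relaxed solutions so as to avoid it.

\subsection{Notations and main results}

We write $\inf$ and $\sup$ for essential bounds, and $\rho^0=\sum_iu_i^0$. A \emph{cube} is an open box $Q=I\times B$, with $I$ a time interval and $B$ a cube in space. A function is a \emph{product} on $Q$ if it has the form $f(t)b(x)$ there.

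\begin{definition}\label{def:weak}
Let $0<T\le\infty$. A \emph{relaxed solution} on $[0,T)$ with data $(u_i^0)$ consists of nonnegative $u_i\in L^\infty((0,T)\times\T^d)$ and fields $J_i$ such that $\nabla\rho^\gamma$ and $J_i$ are square integrable on bounded time intervals, $\sum_iJ_i=\nabla P(\rho)$, and
$$
\int_0^T\!\!\int_{\T^d}\left(u_i\,\p_t\varphi-\nu_iJ_i\cdot\nabla\varphi\right)\diff x\diff t+\int_{\T^d}u_i^0\,\varphi(0,\cdot)\diff x=0
$$
for all $i$ and all $\varphi\in C_c^\infty([0,T)\times\T^d)$. It is a \emph{weak solution} of \eqref{eq:system} if \eqref{eq:constraint} holds almost everywhere. It is \emph{global} if $T=\infty$.
\end{definition}

For $d=1$, $N=2$ and $\gamma=1$, this is the notion of weak solution used in \cite{E}. Our first result settles the question of existence in one dimension.

\begin{thm}\label{thm:1d}
Let $d=1$, $N\ge1$, $\gamma>0$ and $\nu_1,\dots,\nu_N>0$. For all nonnegative $u_1^0,\dots,u_N^0\in L^\infty(\T)$, System~\eqref{eq:system} has a global weak solution with $\rho\le\sup\rho^0$.

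If the mobilities are not all equal, $\rho^0$ is not constant, and every $u_i^0$ is positive almost everywhere, there are uncountably many such solutions.
\end{thm}

The second result holds in any dimension. For $0<\al<\be$ and $0<\theta<1$, set
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\frac{(\be-\al)\,\theta(1-\theta)}{\al\theta+\be(1-\theta)} .
\end{equation}

\begin{thm}\label{thm:multid}
Let $d\ge1$, $N=2$, $\gamma>0$ and $\nu_1=\be>\nu_2=\al>0$. Let $u_1^0,u_2^0\in L^\infty(\T^d)$ be nonnegative with $\inf\rho^0>0$, and let $\sigma^0=u_1^0/\rho^0$.
\begin{enumerate}[label=(\roman*)]
\item A global weak solution exists if, for some constant $\theta\in(0,1)$,
\begin{equation}\label{eq:pinch}
0<\inf(\theta\rho^0-u_1^0)\le\sup(\theta\rho^0-u_1^0)<\Lambda(\theta)\inf\rho^0 .
\end{equation}
\item If $\sigma^0\in C(\T^d;(0,1))$, there is $\eps=\eps(\sigma^0,\al,\be)>0$ such that a global weak solution exists whenever $\sup\rho^0\le(1+\eps)\inf\rho^0$.
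\item If $u_1^0$ and $u_2^0$ are continuous and positive, a weak solution exists on some interval $[0,T)$.
\end{enumerate}
In each case there are uncountably many solutions, unless $\rho^0$ is constant.
\end{thm}

Condition \eqref{eq:pinch} is open in $L^\infty$ and requires no regularity. It holds near every positive constant state. Moreover, every bounded $\rho^0$ with $\inf\rho^0>0$ is the total density of some data satisfying it.

\begin{remark}
Two things are not proved here. First, existence for \emph{all} bounded data remains open when $d\ge2$. Second, we do not show that our solutions satisfy the entropy inequality or are vanishing viscosity limits, and in view of \cite{HJ} this should not be expected. Thus we extend the existence statement of \cite{E}, and not its statement on the convergence of approximation schemes.
\end{remark}

Section~\ref{sec:structure} describes the relaxed system for two species, and Section~\ref{sec:convex} carries out the convex integration. Section~\ref{sec:sorting} constructs the one-dimensional relaxed solution. The theorems are proved in Section~\ref{sec:proofs}.

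\section{Structure of the relaxed system for two species}
\label{sec:structure}

In this section only two species are present: $m$ with mobility $\be$ and $n$ with mobility $\al<\be$. We assume $\rho=m+n>0$. We use the mean mobility $a$ and the weighted density $\omega$, as in \cite{E}, together with two fluxes:
$$
a=\frac{\be m+\al n}{\rho},\qquad \omega=\frac m\be+\frac n\al=\frac{\al+\be-a}{\al\be}\,\rho,\qquad E=J_m+J_n,\qquad F=\be J_m+\al J_n .
$$
The maps $(m,n)\mapsto(\rho,\omega)$ and $(J_m,J_n)\mapsto(E,F)$ are linear and invertible. System \eqref{eq:relaxed} becomes
\begin{equation}\label{eq:two}
\p_t\omega=\Div E,\qquad \p_t\rho=\Div F,\qquad E=\nabla P(\rho).
\end{equation}
Nonnegativity of $m,n$ and the constraint \eqref{eq:constraint} together say that $w=(a,E,F)$ belongs to
$$
K=\{(a,E,F):\ \al\le a\le\be,\ F=aE\}.
$$

\subsection{The relaxed states}

Let $a_*=\al\be/(\al+\be-a)$, so that $\al<a_*<a$ for $\al<a<\be$. We define the open set
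$$
\U=\{(a,E,F):\ \al<a<\be,\ (F-aE)\cdot(F-a_*E)<0\}.
$$
It is disjoint from $K$. The last inequality says that $F$ lies in the open ball with diameter $[a_*E,aE]$. Hence
\begin{equation}\label{eq:elliptic}
E\ne0,\qquad F\cdot E\ge\al|E|^2,\qquad |F|\le\be|E|\qquad\text{on }\U .
\end{equation}
The same inequality can be written $g(a,E,F)<0$, where
\begin{equation}\label{eq:g}
g(a,E,F)=(F-aE)\cdot\big((\al+\be-a)F-\al\be E\big).
\end{equation}
This function is convex in $a$ when $E\cdot F\ge0$.

\begin{lemma}\label{lem:criterion}
Let $\theta\in(0,1)$ and $\sigma=m/\rho$. If $E\neq0$, $\be J_m=\theta F$ and $0<\theta-\sigma<\Lambda(\theta)$, then $(a,E,F)\in\U$.
\end{lemma}

\begin{proof}
We have $F=\kappa E$ with $1/\kappa=\theta/\be+(1-\theta)/\al$, so we must check that $a_*<\kappa<a$. Since $1/a_*=\sigma/\be+(1-\sigma)/\al$, the first inequality means $\sigma<\theta$. Since $a=\al+(\be-\al)\sigma$, the second means $\sigma>(\kappa-\al)/(\be-\al)=\theta-\Lambda(\theta)$.
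\end{proof}

\begin{lemma}\label{lem:segment}
For every $w\in\U$ there is $\bar w=(\bar a,\bar E,\bar F)$ such that
$$
\bar a\ne0,\quad\bar E\ne0,\quad\bar E\cdot\bar F=0,\quad |\bar w|\ge\tfrac12\dist(w,K),\quad w+[-1,1]\bar w\subset\U .
$$
\end{lemma}

\begin{proof}
For $0<a_1<a<a_2$, let $h(a;a_1,a_2)=(a-a_1)(a_2-a)/(a_1+a_2-a)$. This quantity increases strictly when the interval $[a_1,a_2]$ grows, and $h(a;\al,\be)=a-a_*$. With $R=F-aE$, the condition $w\in\U$ reads
$$
|R|^2+h(a;\al,\be)\,R\cdot E<0 .
$$
So $R\ne0$, and by continuity we can choose $\al<a_1<a<a_2<\be$ with $|R|^2+h(a;a_1,a_2)R\cdot E=0$.

For $w_j=(a_j,E_j,a_jE_j)\in K$, write $(1-s)w_1+sw_2=(a^s,E^s,F^s)$ and $D=E_2-E_1$. Then
$$
R^s:=F^s-a^sE^s=s(1-s)(a_2-a_1)D,\qquad a_2E_2-a_1E_1=(a_2-a_1)E^s+(a_1+a_2-a^s)D,
$$
and consequently
\begin{equation}\label{eq:laminate}
|R^s|^2+h(a^s;a_1,a_2)\,R^s\cdot E^s=\frac{s^2(1-s)^2(a_2-a_1)^2}{a_1+a_2-a^s}\;D\cdot(a_2E_2-a_1E_1).
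\end{equation}
Choose $s_0\in(0,1)$ with $a^{s_0}=a$, and then $E_1,E_2$ with $E^{s_0}=E$ and $R^{s_0}=R$. Then $D\ne0$, and \eqref{eq:laminate} vanishes at $s_0$. Hence $D\cdot(a_2E_2-a_1E_1)=0$, and \eqref{eq:laminate} vanishes for all $s\in(0,1)$. Since $R^s\neq0$ and $h(a^s;a_1,a_2)<h(a^s;\al,\be)$, the open segment $(w_1,w_2)$ lies in $\U$. We take $\bar w=\frac12\min\{s_0,1-s_0\}(w_2-w_1)$.
\end{proof}

\subsection{Perturbations compatible with the pressure law}

Let $Q=I\times B$ be a cube. We call a distributional solution of \eqref{eq:two} in $Q$ \emph{regular} if $\rho\in C^1(\overline Q)$ is positive, $F\in C(\overline Q)$ and $\omega\in L^\infty(Q)$. In the next lemma, $o(1)$ denotes continuous functions that tend to zero uniformly as $\ell\to0$.

\begin{lemma}\label{lem:correction}
Let $(\rho,\omega,F)$ be regular, and assume that $\rho$ is not a product on $Q$. Let $U_\ell\in C^1(Q)$ be supported in a fixed compact subset of $Q$, with $\Delta U_\ell\in L^\infty$ and $\pi_\ell:=\p_tU_\ell\in C^1$. Assume that $\pi_\ell\to0$ uniformly, that $\p_t\pi_\ell$ is uniformly bounded, and that $\p_t\pi_\ell(t,\cdot)\rightharpoonup0$ in $L^2(B)$, uniformly in $t$.

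Then for small $\ell$ there are regular solutions $(\rho_\ell,\omega_\ell,F_\ell)$, equal to $(\rho,\omega,F)$ outside a compact subset of $Q$, such that
$$
\rho_\ell=\rho+o(1),\quad\omega_\ell=\omega+\Delta U_\ell+o(1),\quad E_\ell=E+\nabla\pi_\ell+o(1),\quad F_\ell=F+o(1).
$$
\end{lemma}

\begin{proof}
Let $b=1/P'(\rho)$, and fix a nonzero $\chi_1\in C_c^\infty(B)$ with $\chi_1\ge0$. There is $\chi_2\in C_c^\infty(B)$ such that
$$
r(t)=\int_Bb\chi_2\diff x\Big/\int_Bb\chi_1\diff x
$$
is not constant. Otherwise $b/\int_Bb\chi_1$ would not depend on $t$, and $\rho$ would be a product. Choose $q\in C_c^\infty(I)$ with $\int q=0$ and $\int qr=1$.

For small $\mu\in\R$ and small $\ell$, we set
$$
\rho_\ell=P^{-1}\big(P(\rho)+\pi_\ell+k(t)\chi_1+\mu q(t)\chi_2\big),
$$
where $k(t)$ is determined by
\begin{equation}\label{eq:mass}
\int_B(\rho_\ell-\rho)\diff x=0\qquad\text{for every }t\in I.
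\end{equation}
By the implicit function theorem there is a unique small solution $k$. It is $C^1$ in $t$, continuous in $\mu$, and supported in a fixed compact subset of $I$. A Taylor expansion gives $k=-\mu qr+O(\mu^2+\|\pi_\ell\|_\infty)$, so that
$$
\int_Ik\diff t=-\mu+O(\mu^2+\|\pi_\ell\|_\infty).
$$
By the intermediate value theorem, we can choose $\mu=O(\|\pi_\ell\|_\infty)$ with $\int k=0$. Then $k\to0$ uniformly, and
$$
V_\ell(t,x)=\chi_1(x)\int_{-\infty}^tk+\mu\chi_2(x)\int_{-\infty}^tq
$$
has compact support in $Q$. We set $\omega_\ell=\omega+\Delta(U_\ell+V_\ell)$. Since $P(\rho_\ell)=P(\rho)+\p_t(U_\ell+V_\ell)$, we have $\p_t\omega_\ell=\Delta P(\rho_\ell)$, and the expansions of $\rho_\ell$, $\omega_\ell$ and $E_\ell$ hold.

It remains to define $F_\ell$. The function
$$
f_\ell:=\p_t(\rho_\ell-\rho)=\frac{\p_t\pi_\ell+k'\chi_1+\mu q'\chi_2}{P'(\rho_\ell)}+\left(\frac{P'(\rho)}{P'(\rho_\ell)}-1\right)\p_t\rho
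$$
has zero mean in $x$, by \eqref{eq:mass}. The family $\{b(t,\cdot)\}$ is compact in $L^2(B)$, so $\int_Bb\,\p_t\pi_\ell\diff x\to0$ uniformly in $t$. Integrating $f_\ell$ over $B$ therefore gives $k'\to0$ uniformly. Thus $f_\ell$ is continuous and uniformly bounded, and $f_\ell(t,\cdot)\rightharpoonup0$ uniformly in $t$.

Let $B'\Subset B$ be a cube that contains all the spatial supports, and let $p>d$. The Bogovskii operator $\mathcal B$ is a bounded linear right inverse of the divergence, from functions of zero mean in $L^p(B')$ to $W_0^{1,p}(B')$, see \cite[Chapter III]{G}. It is therefore compact with values in $C(\overline{B'})$. So $F_\ell=F+\mathcal Bf_\ell$, with $\mathcal Bf_\ell$ extended by zero, has the required properties.
\end{proof}

\begin{remark}\label{rem:rigid}
The assumption on $\rho$ cannot be removed. Suppose that $P'(\rho)=f(t)/b(x)$ with $f,b>0$, and let $\tilde\rho$ come from a compactly supported perturbation. By \eqref{eq:two}, we have $\int_B(\tilde\rho-\rho)\diff x=0$ and $\int_I(P(\tilde\rho)-P(\rho))\diff t=0$. Hence
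$$
\int_Qb\,\big(P(\tilde\rho)-P(\rho)-P'(\rho)(\tilde\rho-\rho)\big)=0,
$$
and strict convexity of $P$ forces $\tilde\rho=\rho$.
\end{remark}

\section{From relaxed solutions to weak solutions}
\label{sec:convex}

\subsection{Convex integration in a cube}

\begin{proposition}\label{prop:local}
Let $(\rho,\omega,F)$ be a regular solution in a cube $Q$. Assume that $(a,E,F)$ takes its values in a compact subset of $\U$, that $\rho$ is not a product, and that $\sup_Q\rho\le2\inf_Q\rho$. For every $\delta>0$ there are uncountably many $(\tilde\rho,\tilde\omega,\tilde F)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $(\tilde a,\tilde E,\tilde F)\in K$ almost everywhere in $Q$, where $\tilde E=\nabla P(\tilde\rho)$;
\item $\tilde\rho-\rho\in L^2(I;H^1_0(B))$, and the differences, extended by zero outside $Q$, satisfy $\p_t(\tilde\omega-\omega)=\Div(\tilde E-E)$ and $\p_t(\tilde\rho-\rho)=\Div(\tilde F-F)$ in $\mathcal D'(\R^{1+d})$;
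\item $|\tilde\rho-\rho|\le\delta$, and $\|\nabla\tilde\rho^\gamma\|_{L^2(Q)}\le C\|\nabla\rho^\gamma\|_{L^2(Q)}$ with $C=C(\al,\be,\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Being a product is preserved by uniform limits. We may thus assume that $\delta\le\frac12\inf_Q\rho$, and that no function within uniform distance $\delta$ of $\rho$ is a product.

Let $X_0$ be the set of all $\tilde w=(\tilde a,\tilde E,\tilde F)$ which take values in a compact subset of $\U$ and come from a regular solution that agrees with the given one outside a compact subset of $Q$ and satisfies $\|\tilde\rho-\rho\|_\infty<\delta$. The given solution shows that $X_0$ is not empty.

\emph{Step 1: a uniform bound.} For $\tilde w\in X_0$, we test $\p_t(\tilde\rho-\rho)=\Div(\tilde F-F)$ with $\tilde\rho-\rho$ and obtain
$$
\int_Q\big(\tilde F\cdot\nabla\tilde\rho+F\cdot\nabla\rho\big)=\int_Q\big(\tilde F\cdot\nabla\rho+F\cdot\nabla\tilde\rho\big).
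$$
All values of $\rho$ and $\tilde\rho$ are comparable within a factor $5$. By \eqref{eq:elliptic}, we get $\|\nabla\tilde\rho\|_{L^2}\le C\|\nabla\rho\|_{L^2}$, and then (iii).

So $X_0$ is bounded in $L^2(Q)$, and its weak closure $X$ is a compact metrizable space. By the Aubin--Lions lemma, the densities $\tilde\rho$ are strongly precompact in $L^2(Q)$. Therefore every element of $X$ comes from a solution of \eqref{eq:two} that satisfies (ii) and (iii).

We claim that every weak neighbourhood of a point $\tilde w\in X_0$ contains some $w'\in X_0$ with
\begin{equation}\label{eq:gain}
\|w'-\tilde w\|_{L^2}\ge\tfrac15\|\dist(\tilde w,K)\|_{L^2}>0 .
\end{equation}
In Steps 2 and 3, which prove this claim, we drop the tildes.

\emph{Step 2: making $a$ continuous.} Let $t_0$ be the left endpoint of $I$. Let $\Gamma_0$ be the Newtonian potential of the bounded weak trace $\omega(t_0)\mathbf 1_B$, and let $\Gamma=\Gamma_0+\int_{t_0}^tP(\rho)$. Then $\Gamma\in C^1(\overline Q)$, $\Delta\Gamma=\omega$ and $\p_t\Gamma=P(\rho)$.

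Take a cube $Q'\Subset Q$, a function $\phi\in C_c^\infty(Q;[0,1])$ equal to $1$ on $Q'$, and a mollifier $\eta_\ell$ in space. For $U_\ell=\phi\,(\Gamma*\eta_\ell-\Gamma)$, we have $\p_tU_\ell\to0$ in $C^1$. So Lemma~\ref{lem:correction} applies, and it gives
$$
E_\ell=E+o(1),\qquad F_\ell=F+o(1),\qquad\omega_\ell=(1-\phi)\,\omega+\phi\,\omega*\eta_\ell+o(1).
$$
In particular $a_\ell$ is continuous in $Q'$, and $a_\ell-(1-\phi)a-\phi\,a*\eta_\ell\to0$ uniformly. The function $g$ in \eqref{eq:g} is convex in $a$, and $(E,F)$ is uniformly continuous. Hence $w_\ell\in X_0$ for small $\ell$. Moreover $w_\ell\to w$ strongly in $L^2$.

Since $Q'$ can fill almost all of $Q$, it is enough to treat the case where $w$ is continuous in $Q'$, and to find $w_\ell\in X_0$ with $w_\ell\rightharpoonup w$ and
\begin{equation}\label{eq:gain2}
\liminf_{\ell\to0}\|w_\ell-w\|_{L^2}^2\ge\frac1{20}\int_{Q'}\dist(w,K)^2 .
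\end{equation}

\emph{Step 3: oscillations.} Fix a point of $Q'$. Let $\rho_c$ be the value of $\rho$ at this point, and let $\bar w$ be given there by Lemma~\ref{lem:segment}. Set $v=(\bar a\rho_c/\rho,\bar E,\bar F)$. On every small enough cube around the point, $w+[-1,1]v$ stays in a compact subset of $\U$ and $|v|\ge\frac13\dist(w,K)$. Let $\phi$ be a cutoff with values in $[0,1]$, supported in such a cube. Define
$$
\tau=-\frac{\al\be|\bar E|^2}{\bar a\rho_c},\qquad\psi=\frac{\bar E\cdot x+\tau t}{\ell},\qquad A=\frac{\bar F\otimes\bar E-\bar E\otimes\bar F}{|\bar E|^2},
$$
$$
U_\ell=-\frac{\ell^2}{\tau}\,\phi\sin\psi,\qquad G_\ell=-\ell A\nabla(\phi\cos\psi).
$$
The field $G_\ell$ is divergence free because $A$ is antisymmetric. We have $\p_tU_\ell=O(\ell)$ and, up to errors $O(\ell)$,
$$
\p_{tt}U_\ell=\tau\phi\sin\psi,\quad\nabla\p_tU_\ell=\bar E\phi\sin\psi,\quad\Delta U_\ell=-\frac{\bar a\rho_c}{\al\be}\phi\sin\psi,\quad G_\ell=\bar F\phi\sin\psi .
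$$
Since $\bar E\neq0$, the assumptions of Lemma~\ref{lem:correction} hold.

By Vitali's theorem, finitely many disjoint cubes of this kind cover an arbitrarily large part of $Q'$. We apply Lemma~\ref{lem:correction} to the sum of the corresponding functions $U_\ell$, and add the fields $G_\ell$ to the resulting flux $F_\ell$. Using $a=\al+\be-\al\be\,\omega/\rho$, we obtain regular solutions with
$$
w_\ell-w-\sum_j\phi_j\,v_j\sin\psi_j\to0\qquad\text{uniformly}.
$$
Thus $w_\ell\in X_0$ for small $\ell$, $w_\ell\rightharpoonup w$, and $\|w_\ell-w\|^2_{L^2}\to\frac12\sum_j\int\phi_j^2|v_j|^2$. As $\frac1{18}>\frac1{20}$, a suitable choice of the cubes and cutoffs gives \eqref{eq:gain2}. This proves \eqref{eq:gain}.

\emph{Step 4: Baire's theorem.} The identity map from $X$ to $L^2$ with its norm is a pointwise limit of continuous maps, namely finite rank projections. Its points of continuity therefore form a residual set. By \eqref{eq:gain}, $X$ has no isolated point, so this set is uncountable.

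Let $\tilde w$ be a point of continuity, and let $X_0\ni w_k\rightharpoonup\tilde w$. By \eqref{eq:gain}, there are $X_0\ni w_k'\rightharpoonup\tilde w$ with $\|w_k'-w_k\|_{L^2}\ge\frac15\|\dist(w_k,K)\|_{L^2}$. Both sequences converge strongly to $\tilde w$. Hence $\tilde w\in K$ almost everywhere.
\end{proof}

\subsection{Flexible relaxed solutions}

We return to $N$ species.

\begin{definition}\label{def:flexible}
A relaxed solution is \emph{flexible} with respect to an open set $\Omega\subset(0,T)\times\T^d$ if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The constraint \eqref{eq:constraint} holds almost everywhere outside $\Omega$.
\item\label{F2} Each point of $\Omega$ has a neighbourhood in which all species and their fluxes vanish, except for two with different mobilities. In this neighbourhood $\rho$ is positive and $C^1$, $F$ is continuous, and $(a,E,F)$ stays in a compact subset of $\U$.
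\item\label{F3} The density $\rho$ is not a product on any cube contained in $\Omega$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:flexible}
If a flexible relaxed solution with density $\rho$ exists on $[0,T)$, then there is a weak solution on $[0,T)$ with the same data and with density at most $\sup\rho$. If $\Omega\neq\emptyset$, there are uncountably many.
\end{proposition}

\begin{proof}
Up to a null set, $\Omega$ is a countable disjoint union of cubes $Q$, each compactly contained in a neighbourhood given by \ref{F2} and satisfying $\sup_Q\rho\le2\inf_Q\rho$. Since $\nabla\rho\ne0$ on $\overline Q$, we have $\sup_Q\rho<\sup\rho$. We apply Proposition~\ref{prop:local} in each cube, with $\delta\le\sup\rho-\sup_Q\rho$.

By (iii), the changes of $\rho^\gamma$ and $P(\rho)$ are summable in $L^2_tH^1_x$ on bounded time intervals. By (i), the changes of the fluxes are then summable in $L^2$. By (ii), the changes contribute nothing to the identity in Definition~\ref{def:weak}. The result is thus a relaxed solution with the same data. It satisfies \eqref{eq:constraint} almost everywhere, by (i) and \ref{F1}.
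\end{proof}

\section{A flexible relaxed solution in one dimension}
\label{sec:sorting}

Throughout this section, $d=1$, $\nu_1<\dots<\nu_N$, and the total mass $L=\int_\T\rho^0$ is positive. We extend the data periodically to $\R$ and set
$$
M_i^0(x)=\int_0^xu_i^0,\qquad M^0=\sum_iM_i^0 .
$$
There are nondecreasing $1$-Lipschitz functions $S_i^0$ on $\R$, with $L$-periodic derivatives, such that $M_i^0=S_i^0\circ M^0$ and $\sum_iS_i^0(y)=y$. We fix $\eps_0\in(0,\frac18]$ smaller than $\min_{[1/4,3/4]}\Lambda$ for every pair of mobilities $\al<\be$.

\subsection{Sorting the species}

In the next lemma, $y$ is the mass variable and $z$ is an artificial time. We denote by $(e_i)$ the canonical basis of $\R^N$.

\begin{lemma}\label{lem:sorting}
There is a Lipschitz map $\hat S:\R^2\to\R^N$, whose gradient is $L$-periodic in $y$, such that $\hat S(y,0)=S^0(y)$ and $\sum_i\hat S_i(y,z)=y$. Moreover, up to a null set, $\R^2$ is a countable, periodic, disjoint union of open polygons in $\{z\ne0\}$, called cells, each of one of the following types:
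\begin{itemize}
\item pure: $\p_y\hat S=e_i$ and $\p_z\hat S=0$, for some $i$;
\item mixed: $\p_y\hat S=\frac12(e_i+e_k)$ and $\p_z\hat S=\frac12(e_k-e_i)$, for some $i,k$ with $\nu_i>\nu_k$.
\end{itemize}
\end{lemma}

\begin{proof}
A block of species $i$ is an interval on which $\p_y\hat S=e_i$. We first show how to exchange two adjacent blocks. Suppose that at $z=0$ a block of species $i$ occupies $[0,b_1]$, and a block of a slower species $k$ occupies $[b_1,b_1+b_2]$. For $0\le y,z\le b_1+b_2$ we set, up to additive constants,
$$
\hat S_i=\operatorname{median}\left\{\max(0,y-b_2),\ \tfrac12(y+b_1-z),\ \min(y,b_1)\right\},\qquad\hat S_k=y-\hat S_i ,
$$
and we keep the other components constant. This produces only pure and mixed cells, and leaves $\hat S$ unchanged at $y=0$ and $y=b_1+b_2$. At $z=b_1+b_2$, the two blocks have been exchanged.

Let $l_n=2^{-n}L$ and $z_n=N^2l_n$ for $n\ge0$. We define $\hat S(\cdot,z_n)$ to agree with $S^0$ on $l_n\Z$ and to consist, between consecutive points of $l_n\Z$, of at most $N$ blocks ordered by increasing mobility.

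At height $z_{n+1}$, each dyadic interval of length $l_n$ consists of two ordered halves. They can be merged into one ordered list by at most $N(N-1)/2$ exchanges, each between a block and a slower neighbour on its right. Each exchange needs a height at most $l_n$. Since $z_n-z_{n+1}=N^2l_n/2$, we can perform them one after another between $z_{n+1}$ and $z_n$. Wherever no exchange takes place, and also for $z\ge z_0$, we let $\hat S$ be independent of $z$.

For $z_{n+1}\le z\le z_n$, the map $\hat S(\cdot,z)$ agrees with $S^0$ on $l_n\Z$. Hence $\hat S(\cdot,z)\to S^0$ uniformly as $z\to0^+$. For $z<0$, we apply the same construction to $-S^0(-y)$, obtain a map $S'$, and set $\hat S(y,z)=-S'(-y,-z)$. This reflection preserves the two types of cells.
\end{proof}

We now modify $\hat S$ slightly, for the sole purpose of obtaining \ref{F3}. Let $(y_n)_{n\ge1}$ be a dense sequence of distinct points of $[0,L)$, and let
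$$
c(y)=\sum_{n\ge1}2^{-n}\left|\sin\frac{\pi(y-y_n)}L\right|^3,\qquad Y=\bigcup_n\,(y_n+L\Z).
$$
Then $c\in C^{2,1}$. The one-sided derivatives of $c''$ can be computed term by term, so $c'$ is twice differentiable at $y$ if and only if $y\notin Y$.

For each mixed cell $\mathcal C$, choose $\psi_{\mathcal C}\in C^\infty(\R^2)$, positive on $\mathcal C$ and zero elsewhere, with $|\nabla(\psi_{\mathcal C}\,c)|\le\eps_0$. We make these choices periodic in $y$. Let
$$
S=\hat S+\psi_{\mathcal C}(y,z)\,c(y)\,(e_i-e_k)\quad\text{in each mixed cell }\mathcal C,\qquad S=\hat S\quad\text{elsewhere}.
$$
The map $S$ is Lipschitz, $S(\cdot,0)=S^0$, and almost everywhere
\begin{equation}\label{eq:cone}
\sum_iS_i=y,\qquad|\p_zS_i|\le2\,\p_yS_i\quad(1\le i\le N).
\end{equation}

\subsection{A scalar equation for the cumulative mass}

We look for the cumulative masses in the form $M_i=S_i(M,\zeta(x,M))$. The function $\zeta$ will depend on the solution, because it has to slow down the sorting near vacuum.

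Let $\mathcal G$ be the graph of $M^0$ in the $(x,y)$-plane. Enumerate as $(D_j)_{j\ge1}$ the closed discs with rational centres and radii that do not meet $\mathcal G$. Let $D_j^\#=D_j+\Z(1,L)$, and let $\phi_j$ be a smooth function that is positive inside $D_j$ and zero elsewhere. Consider
$$
\int_{-\infty}^x\phi_j(x',y)\diff x'\quad\text{if $D_j$ lies below $\mathcal G$},\qquad-\int_x^{\infty}\phi_j(x',y)\diff x'\quad\text{if $D_j$ lies above $\mathcal G$}.
$$
This function vanishes on $\mathcal G$, since $M^0$ is nondecreasing. We sum its translates by $\Z(1,L)$ and multiply the sum by a small positive constant, to obtain a smooth function $\zeta_j$ with $\|\zeta_j\|_{C^j}\le2^{-j}\eps_0$. For $\lambda\in[0,1]^{\N}$, the function $\zeta^\lambda=\sum_j\lambda_j\zeta_j$ is smooth, is invariant under translation by $(1,L)$, vanishes on $\mathcal G$, and satisfies
\begin{equation}\label{eq:zeta}
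|\p_y\zeta^\lambda|\le\eps_0,\qquad0\le\p_x\zeta^\lambda\le\eps_0\sum_j2^{-j}\lambda_j\mathbf 1_{D_j^\#} .
\end{equation}

\begin{proposition}\label{prop:scalar}
There are $\lambda\in[0,1]^\N$ and a H\"older continuous function $M$ on $[0,1]\times\R$, with $M(0,\cdot)=M^0$ and $M(t,x+1)=M(t,x)+L$, that have the following properties. We write
$$
\zeta=\zeta^\lambda,\qquad W_i(x,y)=S_i(y,\zeta(x,y)),\qquad M_i(t,x)=W_i(x,M(t,x)).
$$
\begin{enumerate}[label=(\roman*)]
\item The functions $u_i=\p_xM_i$ and $J_i=\p_tM_i/\nu_i$ form a relaxed solution on $[0,1)$ with data $(u_i^0)$. Its density $\rho=\p_xM$ is continuous for $t>0$, and $\rho\le\sup\rho^0$.
\item For all $t>0$ and $x\in\R$, we have $\p_x\zeta(x,M(t,x))\le\eps_0\rho(t,x)$.
\item $\p_x\zeta>0$ almost everywhere in $\R^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Let $S^\eps$ be the convolution of $S$ with an even mollifier. It still satisfies \eqref{eq:cone}. Let $M^{0,\eps}$ be the convolution of $M^0$ with the heat kernel at time $\eps$, so that $0<\p_xM^{0,\eps}\le\sup\rho^0$.

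Given $\lambda$, let $W_i^\eps=S_i^\eps(y,\zeta^\lambda(x,y))$. By \eqref{eq:cone} and \eqref{eq:zeta}, the derivatives $\p_yW_i^\eps$ are nonnegative and sum to $1$. Hence $H^\eps=\sum_i\p_yW_i^\eps/\nu_i$ takes its values in $[1/\nu_N,1/\nu_1]$. We solve
\begin{equation}\label{eq:scalar}
H^\eps(x,M)\,\p_tM=\p_xP(\p_xM),\qquad M(0,\cdot)=M^{0,\eps},
\end{equation}
with $M-Lx$ periodic in $x$. The density $\rho=\p_xM$ satisfies
\begin{equation}\label{eq:rho}
\p_t\rho=\p_x\big(\kappa\,\p_xP(\rho)\big),\qquad\kappa=1/H^\eps(x,M)\in[\nu_1,\nu_N],
\end{equation}
so it stays between the extreme values of $\p_xM^{0,\eps}$. The problem is thus uniformly parabolic, with smooth data. By the classical theory \cite{LSU} it has a unique smooth solution, and by uniqueness and compactness this solution depends continuously on $\lambda$, for the product topology.

The Schauder--Tychonoff theorem now gives $\lambda^\eps\in[0,1]^\N$ for which the solution $M^\eps$ satisfies
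\begin{equation}\label{eq:fixed}
\lambda_j^\eps=\min\Big\{1,\ \min_{[0,1]\times\R}\Big[\rho^\eps(t,x)+\dist\big((x,M^\eps(t,x)),D_j^\#\big)\Big]\Big\}\qquad\text{for all }j.
\end{equation}
In particular $\lambda_j^\eps\le\rho^\eps(t,x)$ whenever $(x,M^\eps(t,x))\in D_j^\#$. By \eqref{eq:zeta}, property (ii) holds for the approximations. Together with \eqref{eq:cone}, it gives
\begin{equation}\label{eq:positive}
\p_x\big[W_i^\eps(x,M^\eps)\big]=\rho^\eps\p_yS_i^\eps+\big(\p_x\zeta^{\lambda^\eps}+\rho^\eps\p_y\zeta^{\lambda^\eps}\big)\p_zS_i^\eps\ge(1-4\eps_0)\rho^\eps\p_yS_i^\eps\ge0 .
\end{equation}

\emph{Step 2: passage to the limit.} We test \eqref{eq:rho} with $\Phi'(\rho^\eps)$, where $\Phi''(s)=s^{\gamma-2}$. Since $\Phi$ is bounded on $(0,\sup\rho^0]$, this bounds $\p_x(\rho^\eps)^\gamma$ in $L^2((0,1)\times\T)$. Hence $\p_tM^\eps=\kappa\rho^\eps\p_x(\rho^\eps)^\gamma$ is bounded in $L^2$. As $\p_xM^\eps$ is bounded, the $M^\eps$ are uniformly H\"older continuous on $[0,1]\times\R$.

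We also use the following regularity theorem \cite{DF,DGV}. Bounded nonnegative solutions of $\p_t\rho=\p_x(\kappa\,\p_xP(\rho))$, with $\kappa$ measurable and $\nu_1\le\kappa\le\nu_N$, are H\"older continuous on $[\tau,1]\times\T$ for each $\tau>0$, with a bound that depends only on $\tau,\gamma,\nu_1,\nu_N$ and $\sup\rho$.

Along a subsequence, therefore, $\lambda^\eps\to\lambda$, $M^\eps\to M$ uniformly, and $\rho^\eps\to\rho$ uniformly on each $[\tau,1]\times\R$. Also $W_i^\eps\to W_i$ uniformly. Property (ii) and inequality \eqref{eq:positive} pass to the limit, so $u_i\ge0$. Equation \eqref{eq:scalar} reads $\p_t\sum_iW_i^\eps(x,M^\eps)/\nu_i=\p_xP(\rho^\eps)$, and its limit is $\sum_iJ_i=\p_xP(\rho)$. The identities $\p_tu_i=\nu_i\p_xJ_i$ hold by definition. Finally $M_i(0,x)=S_i(M^0(x),0)=M_i^0(x)$. This proves (i).

\emph{Step 3: proof of (iii).} For almost every $x$, the function $M(\cdot,x)$ is absolutely continuous. So for every Borel set $A\subset(0,1]\times\R$,
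\begin{equation}\label{eq:area}
\int_A|\p_tM|\diff t\diff x=\int_{\R^2}\#\{t:(t,x)\in A,\ M(t,x)=y\}\diff x\diff y .
\end{equation}
By Step 2, $\p_tM$ is the product of $\rho$ and a square integrable function. Taking $A=\{\rho=0\}$, we see that
$$
\mathcal V=\{(x,M(t,x)):\ 0<t\le1,\ \rho(t,x)=0\}
$$
is a null set.

Suppose that $\lambda_j=0$. By \eqref{eq:fixed} and periodicity, there are points $(t_\eps,x_\eps)\to(t,x)$ with $\rho^\eps(t_\eps,x_\eps)\to0$ and $(x,M(t,x))\in D_j$. Since $D_j$ does not meet $\mathcal G$, we have $t>0$, and hence $\rho(t,x)=0$. So $D_j$ meets $\mathcal V$.

Now let $(x,y)\notin\mathcal G$ with $\p_x\zeta(x,y)=0$. Then $\lambda_j=0$ for every disc that contains $(x,y)$ in its interior, so $(x,y)\in\overline{\mathcal V}$. By continuity of $M$, and of $\rho$ for $t>0$, we have $\overline{\mathcal V}\subset\mathcal V\cup\mathcal G$. Thus $\{\p_x\zeta=0\}$ is contained in the null set $\mathcal V\cup\mathcal G$.
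\end{proof}

\subsection{Flexibility}

\begin{proposition}\label{prop:1dflexible}
The relaxed solution of Proposition~\ref{prop:scalar} is flexible. If $N\ge2$, $\rho^0$ is not constant and every $u_i^0$ is positive almost everywhere, then the set $\Omega$ is not empty.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the open set of all $(x,y)$ such that $\p_x\zeta(x,y)>0$ and $(y,\zeta(x,y))$ lies in a cell. The map $(x,y)\mapsto(y,\zeta)$ is a local diffeomorphism wherever $\p_x\zeta>0$. So $\R^2\setminus\mathcal O$ is null, by Proposition~\ref{prop:scalar}(iii). Let $\Omega_p$ and $\Omega_m$ be the open sets of all $(t,x)$, with $0<t<1$, such that $(x,M(t,x))\in\mathcal O$ and the corresponding cell is pure or mixed, respectively. By \eqref{eq:area}, $\p_tM=0$ almost everywhere outside $\Omega_p\cup\Omega_m$.

\emph{Regularity in $\Omega_m$.} Locally in $\Omega_m$, only the two species $i,k$ of the cell are present. We write $\be=\nu_i$ and $\al=\nu_k$. We have $F=\p_tM$ and
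\begin{equation}\label{eq:H}
H(x,M)\,F=\p_xP(\rho),\qquad H=\frac{\p_yW_i}\be+\frac{\p_yW_k}\al\in C^{1,1}.
\end{equation}
By Proposition~\ref{prop:scalar}(ii), $\rho>0$. Hence $\rho$ solves a uniformly parabolic equation in divergence form, with the H\"older coefficient $P'(\rho)/H(x,M)$. By the Schauder estimates \cite{LSU}, $\p_x\rho$ is H\"older continuous. The $x$-derivative of the coefficient is then H\"older continuous, and a second application shows that $\p_t\rho$ and $\p_{xx}\rho$ are continuous. We set
$$
\Omega=\Omega_m\cap\{\p_x\rho\ne0\}.
$$

\emph{Proof of \ref{F1}.} Since $W_i$ is Lipschitz, all the fluxes vanish almost everywhere on $\{\p_tM=0\}$. Their sum $\rho\,\p_x\rho^\gamma$ then vanishes too, and \eqref{eq:constraint} holds there. By \eqref{eq:H}, this covers $\Omega_m\setminus\Omega$. In $\Omega_p$, one species carries all the density and all the flux, so \eqref{eq:constraint} holds as well.

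\emph{Proof of \ref{F2}.} In $\Omega$, let $\theta=\p_yW_i(x,M)$. Then
$$
\be J_i=\theta F,\qquad\theta-\frac{u_i}\rho=-\p_zS_i\,\frac{\p_x\zeta}\rho .
$$
In the mixed cell, $\p_yS_i$ and $-\p_zS_i$ are within $\eps_0$ of $\frac12$. By \eqref{eq:zeta} and Proposition~\ref{prop:scalar}(ii), we get $\theta\in[\frac14,\frac34]$ and $0<\theta-u_i/\rho\le\eps_0<\Lambda(\theta)$. Lemma~\ref{lem:criterion} gives $(a,E,F)\in\U$, and these functions are continuous.

\emph{Proof of \ref{F3}.} Suppose that $\rho=f(t)b(x)$ on a cube $I\times B\subset\Omega$. Then $b\in C^2$ and $\p_xF=\p_t\rho=f'b$. So $F(t,\cdot)$ and $M(t,\cdot)$ are of class $C^3$. Moreover $F\ne0$. By \eqref{eq:H} and the homogeneity of $P$, for $t,t'\in I$,
$$
\frac{H(x,M(t,x))}{H(x,M(t',x))}=\frac{f(t)^{\gamma+1}F(t',x)}{f(t')^{\gamma+1}F(t,x)} ,
$$
which is a $C^2$ function of $x$. On the other hand, in the cell $\mathcal C$,
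$$
H(x,y)=H_0(x,y)+\Big(\frac1\be-\frac1\al\Big)\psi_{\mathcal C}(y,\zeta(x,y))\,c'(y),\qquad H_0\in C^2 .
$$
Since $\psi_{\mathcal C}>0$ and $\p_xM>0$, the function $x\mapsto H(x,M(t,x))$ is twice differentiable at $x$ if and only if $M(t,x)\notin Y$. It follows that, for fixed $x$, the property $M(t,x)\in Y$ does not depend on $t\in I$. But $\p_tM\ne0$, so $M(I,x)$ is a nontrivial interval, and it meets both $Y$ and its complement. This is a contradiction.

\emph{The set $\Omega$ is not empty.} Under the additional assumptions, every interval of mass contains all the species. So every merging step in Lemma~\ref{lem:sorting} involves an exchange. Consequently, every rectangle with one side on $\{z=0\}$ contains a mixed cell.

If $M$ did not depend on time, then $\p_xP(\rho)$ would vanish and $\rho^0$ would be constant. So $M(t_1,\cdot)\ne M^0$ for some $t_1\in(0,1)$. Say that the open set
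$$
\Sigma=\{(x,y):M(t_1,x)<y<M^0(x)\}
$$
is not empty, the other case being symmetric. The horizontal segment that joins a point of $\Sigma$ to $\mathcal G$ stays in $\Sigma$, apart from its endpoint. Since $\zeta=0$ on $\mathcal G$ and $\p_x\zeta>0$ almost everywhere, the image of $\Sigma$ under $(x,y)\mapsto(y,\zeta)$ contains a rectangle $(y',y'')\times(0,z')$, and hence a mixed cell. Thus a nonempty open subset of $\Sigma\cap\mathcal O$ is mapped into a mixed cell. Each of its points has the form $(x,M(t,x))$ with $0<t<t_1$. By \eqref{eq:area}, $\p_tM$ does not vanish identically on $\Omega_m$, so $\Omega\ne\emptyset$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Assume first that the mobilities are distinct. The case $\rho^0=0$ is trivial. Otherwise, Propositions~\ref{prop:1dflexible} and~\ref{prop:flexible} give a weak solution on $[0,1)$ with $\rho\le\sup\rho^0$, and uncountably many under the additional assumptions. Its fluxes are square integrable on $(0,1)\times\T$, so it is weakly continuous in time up to $t=1$. We restart from its value at $t=1$ and iterate, which gives a global solution.

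In general, we add up the species that share a mobility and solve the resulting system. Let $v$ be one of these sums, with mobility $\nu$ and nonzero mass. The function
$$
M_v(t,x)=\int_0^xv^0+\nu\int_0^tv\,\p_x\rho^\gamma\diff s
$$
satisfies $\p_xM_v=v$ and $\p_tM_v=\nu v\,\p_x\rho^\gamma$. For the species $i$ in this group, write $\int_0^xu_i^0=\Psi_i(M_v(0,x))$, where the $\Psi_i$ are nondecreasing Lipschitz functions with periodic derivatives and $\sum_i\Psi_i=\mathrm{id}$. By the chain rule, $u_i=\p_x\Psi_i(M_v)$ is nonnegative and $\p_t\Psi_i(M_v)=\nu u_i\p_x\rho^\gamma$. So the $u_i$ solve \eqref{eq:system}, and their sum is $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multid}]
Let $\theta\in C^\infty(\T^d;(0,1))$, to be chosen below, and let $1/\kappa=\theta/\be+(1-\theta)/\al$. Let $\rho$ solve
\begin{equation}\label{eq:pme}
\p_t\rho=\Div\big(\kappa(x)\nabla P(\rho)\big),\qquad\rho(0)=\rho^0 .
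\end{equation}
This problem is uniformly parabolic. Its solution satisfies $\inf\rho^0\le\rho\le\sup\rho^0$ and $\nabla\rho\in L^2$, is smooth for $t>0$, and is continuous up to $t=0$ if $\rho^0$ is continuous \cite{LSU}. We set $F=\kappa\nabla P(\rho)$, $\Gamma=\int_0^tP(\rho)$, and
$$
J_1=\frac\theta\be F,\qquad J_2=\frac{1-\theta}\al F,\qquad u_1=u_1^0+\theta(\rho-\rho^0)+\kappa\nabla\theta\cdot\nabla\Gamma,\qquad u_2=\rho-u_1 .
$$
These functions solve \eqref{eq:relaxed}. Let $\sigma=u_1/\rho$. We claim that in each case we can choose $\theta$ and $\delta>0$ such that
\begin{equation}\label{eq:margin}
\delta\le\theta-\sigma\le\Lambda(\theta)-\delta
\end{equation}
on the time interval in question.

In case (i), we take the constant $\theta$ from \eqref{eq:pinch}. Then $\theta\rho-u_1=\theta\rho^0-u_1^0$ for all times, and \eqref{eq:margin} follows from the bounds on $\rho$.

In cases (ii) and (iii), we take a smooth $\theta$, uniformly close to $\sigma^0$ plus a small positive constant, such that $0<\theta-\sigma^0<\Lambda(\theta)$ on $\T^d$. Since $\Div(\kappa\nabla\Gamma)=\rho-\rho^0$, elliptic regularity gives $\|\nabla\Gamma(t)\|_\infty\le C\|\rho(t)-\rho^0\|_\infty$. Hence
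$$
\|\sigma(t)-\sigma^0\|_\infty\le C\,\frac{\|\rho(t)-\rho^0\|_\infty}{\inf\rho^0},\qquad C=C(\theta,\al,\be).
$$
The right-hand side is at most $C\eps$ for all times in case (ii), and it tends to zero as $t\to0$ in case (iii). This proves the claim.

By \eqref{eq:margin}, we have $0<\sigma<1$, so we have constructed a relaxed solution. Let $\Omega=\{\nabla\rho\ne0\}$, which is not empty unless $\rho^0$ is constant. Outside $\Omega$ all fluxes vanish, which gives \ref{F1}. Property \ref{F2} follows from \eqref{eq:margin} and Lemma~\ref{lem:criterion}.

To check \ref{F3}, suppose that $\rho=f(t)b(x)$ on a cube $I\times B\subset\Omega$, with $f,b>0$. By \eqref{eq:pme}, $f'/f^{\gamma+1}$ is constant, so $l=f^{-\gamma}$ is an affine function of $t$. The function
$$
v=\gamma\,l\,\p_t\rho+l'\rho
$$
vanishes on $I\times B$. Using $\rho P'(\rho)=(\gamma+1)P(\rho)$, we find that $\p_tv=\Div(\kappa\nabla(P'(\rho)v))$ on $I\times\T^d$. This equation is linear and parabolic, with smooth coefficients. For such equations, a solution that vanishes on $I\times B$ vanishes on all of $I\times\T^d$, by unique continuation \cite{SS}. Integrating $v=0$ in space and using conservation of mass, we get $l'=0$. Hence $\p_t\rho=0$ on $I\times\T^d$. Testing \eqref{eq:pme} with $P(\rho)$ then gives $\nabla\rho=0$ there, which contradicts $I\times B\subset\Omega$.

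The relaxed solution is therefore flexible, and Proposition~\ref{prop:flexible} concludes the proof.
\end{proof}

\end{document}
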